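\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ol}[1]{\overline{#1}}

\title{Monodromy in Kazhdan-Lusztig cells of simply-laced Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chmutov, Lewis and Pylyavskyy computed the monodromy of Knuth moves in affine type A. We extend their result to the left cells of longest elements of finite parabolic subgroups in any simply-laced Coxeter group. Two such cells are joined by Knuth moves exactly when the subgroups are conjugate, and the monodromy group is an explicit quotient of the normalizer.
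\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Cells and molecules}
Let $(W,S)$ be a \emph{simply-laced} Coxeter system: $S$ is finite, and the product of two distinct generators has order $2$ or $3$. The bidirected edges of the Kazhdan-Lusztig graph of $W$ are given by the star operations of \cite{KL}. We apply these on the right and call them \emph{Knuth moves}. The equivalence classes they generate are the \emph{molecules} of Stembridge \cite{Stem}.

A Knuth move keeps each element in its right cell, and carries a whole left cell bijectively onto another one. The left cells are therefore the vertices of a graph $\A$, the \emph{Kazhdan-Lusztig dual equivalence graph}. The closed walks in $\A$ based at a left cell induce a group of permutations of that cell, its \emph{monodromy group}. Describing molecules amounts to finding the connected components of $\A$ and their monodromy groups.

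\subsection{Affine type A}
For the affine symmetric group, left cells are indexed by tabloids \cite{Shi, CPY}, and both problems were solved by Chmutov, Lewis and Pylyavskyy \cite[Thms.~7.28 \& 8.6]{CLP}. Suppose that the distinct column lengths of a partition $\lambda$ are $m'_1,\dots,m'_k$. Then the tabloids of shape $\lambda$ form $d_\lambda=\gcd(m'_1,\dots,m'_k)$ components, distinguished by charge, and the monodromy group is
\begin{equation}
\label{eq:clp}
\Big\{(a_1,\dots,a_k)\in\Z^k : \sum_i a_im'_i=0\Big\}.
\end{equation}

Call $J\subseteq S$ \emph{spherical} if the subgroup $W_J$ is finite. In this case let $w_J$ be its longest element and $\Gamma_J$ the left cell of $w_J$ in $W$. We call $\Gamma_J$ a \emph{parabolic cell}. In affine type A every component of $\A$ contains a parabolic cell \cite[Lem.~7.4]{CLP}, and \eqref{eq:clp} is computed at such a cell, by means of the affine Robinson-Schensted correspondence.

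\subsection{Related work}
Within affine type A, the description of components has been extended to Kirillov-Reshetikhin dual equivalence graphs by McDonough, Pylyavskyy and Wang \cite{MPW}, and Zhang \cite{Zhang} has classified the molecules of a $W$-graph on fixed-point-free involutions. For other types, the results we know of concern finite groups, where orbits of star operations can be computed \cite{GH}, or small values of Lusztig's $\mathbf a$-function. The cells with $\mathbf a=1$ are described by walks in the Coxeter diagram \cite{Lus83, Xu}, and Green and Xu \cite{GX} treat $\mathbf a=2$ in the groups with finitely many such elements.

\subsection{Summary of results}
We solve both problems for the parabolic cells of every simply-laced Coxeter group, whether finite, affine or indefinite. The answer uses one definition.

\begin{defn}
\label{def:small}
Let $J$ be spherical, and let $\Theta\supset W_J$ be a finite parabolic subgroup of rank $|J|+1$, not necessarily standard. Let $\Theta_0$ be the irreducible factor of $\Theta$ that is not contained in $W_J$. We say that $\Theta$ is \emph{small} over $W_J$ if the inclusion $\Theta_0\cap W_J\subset\Theta_0$ has one of the following types:
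\begin{itemize}
\item[(A)] $A_{p-1}\times A_{q-1}\subset A_{p+q-1}$ with $p\neq q$;
\item[(D)] $A_{k-1}\times D_r\subset D_{k+r}$ with $k$ odd and $k>2r$ (here $r\neq1$ and $k+r\geqslant4$);
\item[(E)] $D_5\subset E_6$ or $A_4\times A_1\subset E_6$.
\end{itemize}
Otherwise $\Theta$ is a \emph{mirror} for $J$. Let $R_J$ be the normal subgroup of the normalizer $N_W(W_J)$ generated by $W_J$ and the groups $N_\Theta(W_J)$, where $\Theta$ runs over the mirrors.
\end{defn}

\begin{thm}
\label{thm:main}
Let $(W,S)$ be simply-laced, and let $J,K\subseteq S$ be spherical.
\begin{enumerate}
\item[(a)] The cells $\Gamma_J$ and $\Gamma_K$ lie in the same component of $\A$ if and only if $W_J$ and $W_K$ are conjugate.
\item[(b)] The monodromy group $M_J$ of $\Gamma_J$ is isomorphic to $N_W(W_J)/R_J$.
\item[(c)] The molecule of an element $w\in\Gamma_J$ meets $\Gamma_J$ in the $M_J$-orbit of $w$. The stabilizer of $w$ is finite, and it is trivial for $w=w_J$.
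\end{enumerate}
\end{thm}

In affine type A this gives back the number $d_\lambda$ and the lattice \eqref{eq:clp}. In affine type D it gives an equally explicit formula (Corollary~\ref{cor:D}), and the monodromy need not be abelian. If the diagram has no subdiagram $D_4$, then $M_J$ is the quotient of the normalizer by the subgroup generated by its elements of finite order (Corollary~\ref{cor:claw}).

Outside type A, a component of $\A$ need not contain a parabolic cell. This happens already for the cells with $\mathbf a=7$ in $D_4$. We do not determine the monodromy of such components.

The proof replaces the Robinson-Schensted correspondence by Springer fibers in a Kac-Moody flag variety. Section~\ref{sec:background} collects background. In Section~\ref{sec:walks} we construct one walk for each inclusion in Definition~\ref{def:small}. In Sections~\ref{sec:springer} and~\ref{sec:weights} we attach to any walk between parabolic cells a rational map, and then a linear map of weight lattices. In Section~\ref{sec:monodromy} we use the linear map to factor an arbitrary walk into those of Section~\ref{sec:walks}. Section~\ref{sec:examples} contains the special cases.

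Two ideas are borrowed from finite type. The relation between Knuth moves and lines in Springer fibers goes back to Steinberg \cite{Stei} and Spaltenstein \cite{Spa}. The factorization is modeled on the decomposition of birational maps between Springer resolutions into flops, due to Namikawa \cite{Nam06, Nam08} (see also Fu \cite{Fu}), and the list in Definition~\ref{def:small} comes from that theory.

\section{Background}
\label{sec:background}

\subsection{Notation}
The letters $J$ and $K$ always denote spherical subsets of $S$. We write $L(w)$ and $R(w)$ for the left and right descent sets of $w$.

Fix a weight lattice $X$ of the symmetric Kac-Moody algebra with Weyl group $W$. It contains fundamental weights and the linearly independent simple roots $\alpha_s$, and it carries an invariant form for which $(\mu,\alpha_s)$ is the value of $\mu$ on the coroot of $s$. Put $\Pi_J=\{\alpha_s:s\in J\}$. Let $X_J$ be the sublattice orthogonal to $\Pi_J$, and $X_J^+$ its set of dominant weights. Let $F_J$ be the cone of all $\mu\in X_J\otimes\R$ with $(\mu,\alpha_s)>0$ for $s\notin J$. Every point of $F_J$ has stabilizer $W_J$. We write $\kappa\leqslant\mu$ if $\mu-\kappa$ is a sum of simple roots, possibly empty.

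\subsection{Knuth moves}
A \emph{bond} is a pair $\{s,t\}\subseteq S$ such that $st$ has order $3$. If $R(w)$ contains exactly one of $s,t$, then exactly one of $ws,wt$ has the same property. It is denoted $w^*$, and $w\mapsto w^*$ is the \emph{Knuth move} along this bond. By \cite[Prop.~2.4, Thm.~4.2 \& Cor.~4.3]{KL}, the set $R(w)$ is constant on left cells, $w$ and $w^*$ lie in the same right cell, $L(w)=L(w^*)$, and the move maps each left cell $\Gamma$ in its domain onto a left cell $\Gamma^*$ by an isomorphism of $W$-graphs. We join $\Gamma$ and $\Gamma^*$ in $\A$ by an edge labeled $\{s,t\}$.

\begin{defn}
Let $\K(J,K)$ be the set of bijections $\Gamma_J\to\Gamma_K$ induced by walks in $\A$, and let $M_J=\K(J,J)$. We write these bijections as $w\mapsto w^\sigma$, so that $\sigma\sigma'$ means $\sigma$ followed by $\sigma'$.
\end{defn}

\begin{lemma}
\label{lem:rigid}
The stabilizer of $w_J$ in $M_J$ is trivial, and that of any $w\in\Gamma_J$ is finite.
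\end{lemma}
\begin{proof}
The group $M_J$ acts by automorphisms on the cell module of $\Gamma_J$, taken over $\mathbb Q(q^{1/2})$, and permutes its Kazhdan-Lusztig basis $\{c_w\}$. If $R(w)\supseteq J$ then $c_wc_{w_J}$ is a nonzero multiple of $c_w$. So $c_{w_J}$ generates the module, and the first claim follows.

Suppose a subgroup of $M_J$ has a finite orbit through $x$, and $c_y$ occurs in $hc_x$ for some element $h$ of the Hecke algebra. Then its orbit through $y$ is finite too. As $w$ and $w_J$ lie in one left cell, the stabilizer of $w$ has a finite orbit through $w_J$. Hence it is finite.
\end{proof}

\subsection{Normalizers}
Let $N(J,K)=\{n\in W: n\Pi_K=\Pi_J\}$. The subgroups $W_J$ and $W_K$ are conjugate if and only if this set is nonempty, and $N_W(W_J)=W_J\rtimes N(J,J)$. Suppose that $s\notin J$ and $I=J\cup\{s\}$ is spherical. Put
\[
J'=w_IJw_I,\qquad \nu(J,s)=w_Jw_I\in N(J,J').
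\]
By a theorem of Howlett and Deodhar \cite{How, Deo} (see also \cite{BH}), every element of $N(J,K)$ is a product $\nu(J_1,s_1)\cdots\nu(J_m,s_m)$ with $J_1=J$, $J_{i+1}=J_i'$ and $J_m'=K$.

We call $(J,s)$ and $\nu(J,s)$ \emph{small} if $W_I$ is small over $W_J$. Inverses of small generators are small. Inspection of the action of $w_I$ on the diagram shows that if $(J,s)$ is not small, then $J'=J$ and $\nu(J,s)$ is an involution. Let $\Omega(J,K)\subseteq N(J,K)$ be the set of products as above in which every factor is small.

For a mirror $\Theta$, let $H_\Theta$ be the hyperplane of $X_J\otimes\R$ fixed by $\Theta$. The next lemma follows the usual method of splitting a reflection subgroup off a normalizer \cite{How, Bor}.

\begin{lemma}
\label{lem:split}
The group $\Omega(J,J)$ consists of those $n\in N(J,J)$ for which no hyperplane $H_\Theta$ separates $F_J$ from $nF_J$. Moreover, $N_W(W_J)=R_J\rtimes\Omega(J,J)$.
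\end{lemma}
\begin{proof}
Every mirror has the form $\Theta=nW_{K\cup\{s\}}n^{-1}$ with $n\in N(J,K)$ and $(K,s)$ not small. The only nontrivial element of $N(J,J)\cap\Theta$ is the involution $r_\Theta=n\nu(K,s)n^{-1}$. Call $\Theta$ \emph{adjacent} if $n$ can be taken in $\Omega(J,K)$, and let $R'$ be generated by the $r_\Theta$ with $\Theta$ adjacent. The identity $n\nu=(n\nu n^{-1})n$ and induction on the number of generators give $N(J,K)=R'\,\Omega(J,K)$. It follows that $R'$ contains every $r_\Theta$, so $R_J=W_J\rtimes R'$.

The element $\nu(K,s)^{-1}$ changes the sign of exactly those roots of $W_{K\cup\{s\}}$ that are not roots of $W_K$. Thus, for $n\in N(J,K)$, the cones $nF_K$ and $n\nu(K,s)F_{K'}$ are separated by $H_\Theta$ if and only if $\Theta=nW_{K\cup\{s\}}n^{-1}$. Consequently no $H_\Theta$ separates $F_J$ from $nF_K$ when $n\in\Omega(J,K)$. Likewise, if $\Theta$ is adjacent, then $H_\Theta$ is the only one of our hyperplanes between $F_J$ and $r_\Theta F_J$.

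It remains to show that some $H_\Theta$ separates $F_J$ from $rF_J$ whenever $1\neq r\in R'$. Write $r=r_1\cdots r_m$ as a shortest product of the generators of $R'$. The sequence $F_J, r_1F_J, r_1r_2F_J,\dots$ crosses the hyperplane of $r_1$ at its first step. If it crossed this hyperplane again at step $j$, we would have $r_1=(r_1\cdots r_{j-1})r_j(r_1\cdots r_{j-1})^{-1}$, and could delete $r_1$ and $r_j$ from the product. So this hyperplane separates $F_J$ from $rF_J$.
\end{proof}

\subsection{Kac-Moody groups}
\label{sec:KM}
Our reference is \cite[Chs.~VI \& VII]{Kum}. Let $\g$ be the complex Kac-Moody algebra, with its invariant form $(\ ,\ )$. Let $G$ be the minimal Kac-Moody group. It is generated by a torus $T$ with character lattice $X$ and by one copy of $SL_2$ for each $s\in S$. We write $gx$ for the adjoint action, and use the same letter for an element of $W$ and a representative in $G$. Let $B\subseteq P_J$ be the standard Borel and parabolic subgroups, $\p_J\subseteq\g$ the parabolic subalgebra, $\n_J$ its nilradical, and $\n=\n_\varnothing$. The spaces $\p_J$ and $\n_J$ are orthogonal complements of one another. We identify $X_J$ with the group of characters of $P_J$.

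Let $U_w\subset B$ be the unipotent group of dimension $\ell(w)$ generated by the root subgroups of the roots $\alpha>0$ with $w^{-1}\alpha<0$. If $d$ is shortest in $dW_K$, then $u\mapsto udP_K$ identifies $U_d$ with the Schubert cell $BdP_K/P_K$. The closure of the cell is a projective variety. For $\mu\in X_K^+$, let $v_\mu$ be a highest weight vector of the irreducible module $V(\mu)$. The map $gP_K\mapsto[gv_\mu]$ is a morphism on each Schubert variety. If $\mu\in F_K$, then $\p_K$ is the stabilizer in $\g$ of the line $[v_\mu]$.

Although $\n_J$ may have infinite dimension, all geometry on it takes place in finite dimensions. Let $\m\subseteq\n_J$ be the sum of the root spaces $\g_\alpha$ for which the coefficients in $\alpha$ of the simple roots outside $\Pi_J$ add up to at least $N$. Since $J$ is spherical, $\n_J/\m$ has finite dimension, and $P_J$ acts on it through a connected algebraic group. Every function on $\n_J$ and every subvariety of $\n_J$ below is pulled back from $\n_J/\m$ for large $N$. The words \emph{open}, \emph{general}, \emph{rational} and \emph{codimension} refer to such a quotient.

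Finally, we need one fact from finite type. Suppose $I=J\cup\{s\}$ is spherical and $s\notin J$. Let $L_I$ be the Levi subgroup of $P_I$, let $P=L_I\cap P_J$, and let $\mathfrak u$ be the nilradical of the Lie algebra of $P$. Thus $\n_J=\mathfrak u\oplus\n_I$. The \emph{Springer map} $L_I\times_P\mathfrak u\to\operatorname{Lie}L_I$ sends $(l,\eta)$ to $l\eta$.

\begin{prop}[Hesselink, Namikawa, Fu]
\label{prop:divisor}
If $(J,s)$ is not small, then the Springer map contracts a divisor. That is, there is a hypersurface $E\subset\mathfrak u$ such that, for every $\eta\in E$, the variety $\{lP\in L_I/P: l^{-1}\eta\in\mathfrak u\}$ contains a complete curve through the base point.
\end{prop}
\begin{proof}
We may assume that $I$ is connected. The Springer map is birational. In type A this always holds, and in type D it follows from the degree formula \cite[Thm.~7.1]{Hes}. In type E the map is the Jacobson-Morozov resolution of an even orbit \cite[\S8.4]{CM}, except at nodes $3$ and $4$ of $E_8$, which are treated in \cite[\S4]{Fu}. By \cite[Prop.~5.1]{Nam06}, a birational Springer map of a maximal parabolic subgroup contracts a divisor unless the pair has type (A), type (D) with $r=0$, or type (E).
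\end{proof}

\section{Elementary walks}
\label{sec:walks}

In this section we construct a walk for each small generator.

\begin{prop}
\label{prop:elementary}
Suppose $(J,s)$ is small, and let $I=J\cup\{s\}$. There is an element $\varepsilon(J,s)\in\K(J,J')$ that sends $w_J$ to an element of $W_I$ other than $w_J$.
\end{prop}
\begin{proof}
It is enough to find $z\neq w_J$, connected to $w_J$ by Knuth moves within $W_I$, with $R(z)=J'$. Indeed, then $z\leqslant_L w_{J'}$ and $\mathbf a(z)=\mathbf a(w_J)=\ell(w_J)=\mathbf a(w_{J'})$ in the finite Weyl group $W_I$, so $z\in\Gamma_{J'}$; see properties P4 and P9 in \cite[Chs.~14 \& 15]{Lus03}. We may assume that $I$ is connected.

\textbf{Case A.} The permutations $w_J$ and $w_{J'}$ have the same Robinson-Schensted shape. Take $z$ with the insertion tableau of $w_J$ and the recording tableau of $w_{J'}$.

\textbf{Case D.} Let $n=k+r$. View $W_I$ as the group of signed permutations $x_1\cdots x_n$ with an even number of negative letters, and write $\ol x=-x$. On the right, $s_i$ exchanges $x_i$ and $x_{i+1}$ for $i\geqslant1$, while $s_0$ replaces $x_1x_2$ by $\ol{x_2}\,\ol{x_1}$. We may take $s=s_r$.

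Let a signed permutation with an odd number of negative letters stand for the element obtained by negating its first letter. Then every classical Knuth relation between such words is a Knuth move in $W_I$. It is along $\{s_0,s_2\}$ if the words are odd and the relation involves the first three letters, and along some $\{s_i,s_{i+1}\}$ otherwise. So we may apply Knuth relations, and negate the first letter, at will.

Consider a concatenation of decreasing words (blocks), in which the letters of each block are smaller than those of all later blocks. Each row of its insertion tableau is the concatenation of the corresponding rows for the blocks. Hence, if the last block is strictly the longest, moving its first letter to the front of the word does not change the insertion tableau. By symmetry, if the first block is strictly the longest, we may move its last letter to the end. We apply this to the words with three blocks
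\[
u^m_j=\big(\ol{m-j+1}\ \cdots\ \ol m\big)\ \big(\ol1\ \ol2\ \cdots\ \ol r\big)\ \big((m-j)\ \cdots\ (r+1)\big).
\]
If $m-r-j>\max(j,r)$, we can move $m-j$ to the front and negate it, which turns $u^m_j$ into $u^m_{j+1}$.

Write $k=2h+1$, so that $h\geqslant r$. The word $u^n_0$ stands for $w_J$, and the steps just described take it to $u^n_{h+1}$. Now the first block is strictly the longest, and we pass to $u^{n-1}_h\,\ol n$. The same steps with $m=n-1$, run backward, lead to
\[
u_0^{n-1}\,\ol n=\ol1\ \cdots\ \ol r\ (n-1)\ \cdots\ (r+1)\ \ol n.
\]
Let $z$ be the element for which this word stands. Clearly $z\neq w_J$. Its descent set is $I\setminus\{s_r\}$ if $r\geqslant2$, and $I\setminus\{s_1\}$ if $r=0$. In both cases this is $J'$.

\textbf{Case E.} Number the diagram so that $1,3,4,5,6$ is a path and $2$ is joined to $4$. Record $w$ by the heights $h_i$ of the roots $w\alpha_i$, listed as $(h_1,h_3,h_4,h_5,h_6;h_2)$. The descents are the $i$ with $h_i<0$. Passing to $ws_i$ adds $h_i$ to its neighbors and then negates $h_i$. This is a Knuth move whenever some neighbor of $h_i$ has the opposite sign and a smaller absolute value. By symmetry, $s$ is $s_1$ or $s_3$. The required sequences are
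\[
(11,\ol1,\ol1,\ol1,\ol1;\ol1)\xrightarrow{1,3,4,5,2,4,3}(5,\ol6,\ol1,\ol1,7;\ol1)\xrightarrow{6,5,4,1,4,5,6}(\ol5,\ol1,\ol1,\ol1,7;\ol1)
\]
and
\begin{multline*}
(\ol1,8,\ol1,\ol1,\ol1;\ol1)\xrightarrow{3,4,5,2,4,6,4,2}(7,\ol1,\ol1,\ol1,\ol5;6)\xrightarrow{1,3,4,6}(\ol1,\ol1,\ol5,\ol1,5;11)\\
\xrightarrow{2,4,3,5,2,3,4,5}(\ol1,\ol1,\ol5,11,\ol1;\ol1).
\end{multline*}
They end with the descent sets $I\setminus\{s_6\}$ and $I\setminus\{s_5\}$, respectively.
\end{proof}

\begin{ex}
For $A_4\subset D_5$, the words in Case D are
\[
54321,\quad \bar54321,\quad \bar4\bar5321,\quad \bar3\bar4\bar521,\quad \bar3\bar421\bar5,\quad \bar4321\bar5,\quad 4321\bar5.
\]
\end{ex}

\section{Knuth moves and Springer fibers}
\label{sec:springer}

The purpose of this section is to attach to each $\sigma\in\K(J,K)$ a rational map from $\n_J$ to $G/P_K$, and to describe how these maps compose.

\subsection{The varieties attached to a molecule}
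The \emph{Springer fiber} of $\gamma\in\g$ is
\[
\B_\gamma=\{gB\in G/B: g^{-1}\gamma\in\n\}.
\]
Suppose $L(w)\supseteq J$, so that $\n\cap w\n\subseteq\n_J$. The set
\[
Z_w=\{(\gamma,b)\in\n_J\times BwB/B: b\in\B_\gamma\}\cong U_w\times(\n\cap w\n)
\]
is irreducible. Its definition involves $\gamma$ only modulo $\m$ once $\m\subseteq w\n$, so the convention of Section~\ref{sec:KM} applies. Let $C_w(\gamma)\subseteq\B_\gamma$ be the closure of the fiber of $Z_w$ over $\gamma$.

Replacing $BwB/B$ by the orbit $P_JwB/B$ in the definition gives a homogeneous vector bundle over that orbit. Since $w$ is longest in $W_Jw$, the set $Z_w$ is open in this bundle. Therefore the closure of $Z_w$ is $P_J$-stable.

\begin{defn}
Let $I$ be a bond and $\pi:G/B\to G/P_I$ the projection. Two irreducible projective subvarieties $C,C'$ of $\B_\gamma$ are \emph{linked} along $I$ if $\pi(C)=\pi(C')$ and, for a general point $y$ of this variety, $\pi^{-1}(y)\cap\B_\gamma$ has exactly two irreducible components, namely $\pi^{-1}(y)\cap C$ and $\pi^{-1}(y)\cap C'$.
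\end{defn}

Given $\gamma$, $I$ and $C$, there is at most one such $C'$. The relation is preserved when an element of $G$ is applied to $\gamma$, $C$ and $C'$.

\begin{prop}
\label{prop:linked}
Let $w$ lie in the molecule of $w_J$. For general $\gamma\in\n_J$, the variety $C_w(\gamma)$ is irreducible of dimension $\ell(w_J)$. If $w\mapsto w^*$ is a Knuth move along $I$, then $C_w(\gamma)$ and $C_{w^*}(\gamma)$ are linked along $I$ for general $\gamma$.
\end{prop}
\begin{proof}
We have $C_{w_J}(\gamma)=P_J/B$. So it suffices to assume the first claim for $w$, and to deduce it for $w^*$ along with the second claim. Name the elements of $I$ so that $\{w,w^*\}=\{dt,dts\}$, where $d$ is shortest in $wW_I$. Consider the irreducible variety
\[
Y=\{(\gamma,udP_I): u\in U_d,\ u^{-1}\gamma\in\n\cap dt\,\n\}.
\]
The space $\n\cap dt\,\n=\n\cap d\,\n_{\{t\}}$ contains $\n\cap dts\,\n$ and is stable under $dU_{ts}d^{-1}$. Hence $\pi$ maps both $Z_{dt}$ and $Z_{dts}$ to $Y$.

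At a point of $Y$ we have $(ud)^{-1}\gamma\in\eta+\n_I$, where $\eta=ae_s+b[e_t,e_s]$ and $e_s,e_t$ are Chevalley generators. Translation by $ud$ identifies the fiber of $\pi$ with the flag variety of $SL_3$. Under this identification $\B_\gamma$ becomes the Springer fiber of $\eta$, and the cells of $dt$ and $dts$ become those of $t$ and $ts$. Let $Y^\circ\subset Y$ be the dense open set where $a\neq0$. There the Springer fiber of $\eta$ is a union of two lines. One is the closure of the cell of $t$. The other meets it in a point of that cell, and otherwise lies in the cell of $ts$.

Thus over $Y^\circ$ both $Z_{dt}$ and $Z_{dts}$ are bundles of affine lines. These bundles are dense and open in $Z_{dt}$ and $Z_{dts}$, so they are dense in the fibers over a general $\gamma$. By the hypothesis on $w$, the fiber of $Y^\circ$ over a general $\gamma$ is irreducible of dimension $\ell(w_J)-1$. The varieties $C_w(\gamma)$ and $C_{w^*}(\gamma)$ are the closures of the two families of lines over this fiber, and both claims follow.
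\end{proof}

\begin{prop}
\label{prop:f}
Let $\sigma\in\K(J,K)$, and write $z=w_J^\sigma=dw_K$. Then $\ell(w_J)=\ell(w_K)$, and there is a $P_J$-equivariant rational map $f_\sigma$ from $\n_J$ to the closure of $BdP_K/P_K$ with the following property. For general $\gamma$, the point $f_\sigma(\gamma)=gP_K$ lies in $BdP_K/P_K$, and
\[
C_z(\gamma)=gP_K/B,\qquad g^{-1}\gamma\in\n_K.
\]
\end{prop}
\begin{proof}
Since $R(z)=K$, we have $\n\cap z\n\subseteq z\n_K$. So if $(\gamma,gB)\in Z_z$, then $g^{-1}\gamma\in\n_K$ and $gP_K/B\subseteq\B_\gamma$. The cell of $z$ meets $gP_K/B$ in a dense set, whence $gP_K/B\subseteq C_z(\gamma)$. Proposition~\ref{prop:linked} gives $\ell(w_K)\leqslant\ell(w_J)$, and the same argument for $\sigma^{-1}$ gives equality. Therefore $C_z(\gamma)=gP_K/B$ for general $\gamma$.

The image of $Z_z$ in $\n_J\times G/P_K$ is thus irreducible and has one point over a general $\gamma$. As we are in characteristic zero, its closure is the graph of a rational map. The graph is $P_J$-stable because the closure of $Z_z$ is.
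\end{proof}

\subsection{Local lifts}
A \emph{local lift} of $f_\sigma$ is a map $g=g_1\cdots g_m$ from a nonempty open set $O\subseteq\n_J$ to $G$, where each $g_i$ is a morphism to one of the generating subgroups $SL_2$, such that $f_\sigma(\gamma)=g(\gamma)P_K$. It defines a map
\[
\phi:O\to\n_K,\qquad \phi(\gamma)=g(\gamma)^{-1}\gamma,
\]
each coordinate of which is a regular function of finitely many coordinates of $\gamma$.

Every irreducible hypersurface $D\subset\n_J$ meets the domain of some local lift. Indeed, $f_\sigma$ lifts to a rational map to the Bott-Samelson variety of a reduced word for $d$. That variety is projective, so the lifted map is defined at a general point of $D$, and the standard charts of the Bott-Samelson variety provide the $g_i$.

The next lemma is the main technical step. It substitutes for the fact that a map preserving symplectic forms is \'etale wherever it is defined.

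\begin{lemma}
\label{lem:codim}
Let $g$ be a local lift of $f_\sigma$. If $Y\subseteq\n_K$ is closed, $P_K$-stable and of codimension at least $c$, then $\phi^{-1}(Y)$ has codimension at least $c$ in $O$.
\end{lemma}
\begin{proof}
It suffices to show that $(p,\gamma)\mapsto p\,\phi(\gamma)$, from $P_K\times O$ to $\n_K$, has surjective differential at every point $(1,\gamma)$. For then it induces smooth morphisms on the finite-dimensional quotients, and the preimage of $Y$ is $P_K\times\phi^{-1}(Y)$.

Fix $\gamma\in O$, and put $\p'=g(\gamma)\p_K$ and $\n'=g(\gamma)\n_K$. Define $\delta x=[x,\gamma]$, an operator on $\g$ that is skew for the invariant form. Define $\xi:\n_J\to\g$ by $\xi y=(\partial_yg)g^{-1}$, where the derivative is taken at $\gamma$. This map has finite rank. Set
\[
Ay=y-\delta\xi y\quad(y\in\n_J),\qquad A_0x=x-\xi\delta x\quad(x\in\p_J).
\]
We have $Ay=g(\gamma)\,\partial_y\phi\in\n'$. Differentiating the identity $f_\sigma(p\gamma)=pf_\sigma(\gamma)$ shows that $A_0x\in\p'$. Also $A\delta=\delta A_0$. We must prove that
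\begin{equation}
\label{eq:onto}
\n'=A\n_J+\delta\p'.
\end{equation}

For pairs $(y,a)\in\n_J\times\g$ with $y-\delta a\in\n'$, consider the skew form
\[
\omega\big((y_1,a_1),(y_2,a_2)\big)=(y_1,a_2)-(y_2,a_1)-(\delta a_1,a_2).
\]
Since $(\n',\p')=0$, it depends on $a_2$ only modulo $\p'$, and by skewness the same holds for $a_1$. We claim that $\omega$ vanishes on the pairs $(y,\xi y)$. For general $\gamma$ we have $f_\sigma(\gamma)=u(\gamma)dP_K$ with $u$ a rational map to $U_d$. Then $\xi y$ is congruent modulo $\p'$ to $(\partial_yu)u^{-1}\in\n$, and the claim holds because $(\n,\n)=0$. By continuity it holds for all $\gamma\in O$.

Now suppose that $Ay=\delta a$ with $y\in\n_J$ and $a\in\p'$. Put $x=a+\xi y$, so that $\delta x=y$. For every $y_1\in\n_J$,
\[
0=\omega\big((y_1,\xi y_1),(y,x)\big)=(y_1,x)-(\delta x,\xi y_1)-(\delta\xi y_1,x)=(y_1,x).
\]
Hence $x\in\p_J$, and $A_0x=a$. This shows that the map $\p'/A_0\p_J\to\n'/A\n_J$ induced by $\delta$ is injective. Taking $a=0$, it also shows that $\delta:\ker A_0\to\ker A$ is surjective. The latter map is injective because $x=\xi\delta x$ on $\ker A_0$.

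By the Bruhat decomposition, $\n\cap g(\gamma)\n$ has the same finite codimension in $\n$ as in $g(\gamma)\n$. Since $\ell(w_J)=\ell(w_K)$, the intersection $\n_J\cap\n'$ has the same finite codimension in $\n_J$ as in $\n'$, and likewise for $\p_J$ and $\p'$. The maps $A:\n_J\to\n'$ and $A_0:\p_J\to\p'$ are the identity on subspaces of finite codimension. So for each of them the kernel and cokernel have the same finite dimension. The two kernels are isomorphic, so the injection between the cokernels is a bijection. This is \eqref{eq:onto}.
\end{proof}

\begin{prop}
\label{prop:compose}
Let $\sigma\in\K(J,K)$ and $\sigma'\in\K(K,K_1)$, and let $g$ be a local lift of $f_\sigma$. Then $f_{\sigma\sigma'}(\gamma)=g(\gamma)f_{\sigma'}(\phi(\gamma))$ for general $\gamma$.
\end{prop}
\begin{proof}
Choose a walk inducing $\sigma'$. Let $x_0,\dots,x_m$ and $z_0,\dots,z_m$ be its lifts to $W$ that start at $x_0=w_K$ and $z_0=w_J^\sigma$. Let $O'\subseteq\n_K$ be a dense open set on which the conclusions of Propositions~\ref{prop:linked} and~\ref{prop:f} hold for the $x_i$ and for $\sigma'$. Apply Lemma~\ref{lem:codim} to the complement of $P_KO'$. It shows that for general $\gamma$ there is $h\in g(\gamma)P_K$ with $h^{-1}\gamma\in O'$.

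The two sequences $C_{z_i}(\gamma)$ and $hC_{x_i}(h^{-1}\gamma)$ of subvarieties of $\B_\gamma$ both begin with $hP_K/B$, and their consecutive terms are linked along the same bonds. So they coincide. Their last terms give $f_{\sigma\sigma'}(\gamma)=hf_{\sigma'}(h^{-1}\gamma)$. By equivariance we may replace $h$ by $g(\gamma)$.
\end{proof}

\section{The action on weights}
\label{sec:weights}

In this section we extract from $f_\sigma$ a linear map $X_K\to X_J$. It plays the part of the weight change vector of \cite{CLP}.

\subsection{Definition and basic properties}
Let $\sigma\in\K(J,K)$ and $\mu\in X_K^+$. Composing $f_\sigma$ with $gP_K\mapsto[gv_\mu]$ gives a rational map from $\n_J$ to the projective space of a finite-dimensional subspace of $V(\mu)$. Represent it by a polynomial map $v^\sigma_\mu:\n_J\to V(\mu)$ whose coordinates have no common factor. This representative is unique up to a scalar, and its zero set has codimension at least $2$. By uniqueness and equivariance there is a character $\chi_\sigma(\mu)\in X_J$ such that
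\begin{equation}
\label{eq:chi}
p\,v^\sigma_\mu(p^{-1}\gamma)=\chi_\sigma(\mu)(p)\,v^\sigma_\mu(\gamma)\qquad(p\in P_J).
\end{equation}
By Gauss's lemma, $v^\sigma_{\mu+\mu'}$ is a scalar multiple of $v^\sigma_\mu\otimes v^\sigma_{\mu'}$ under the inclusion of $V(\mu+\mu')$ in $V(\mu)\otimes V(\mu')$. So $\chi_\sigma$ is additive and extends to a homomorphism $\chi_\sigma:X_K\to X_J$. If $\sigma$ is the identity, then so is $\chi_\sigma$.

\begin{lemma}
\label{lem:below}
For $\mu\in X_K^+$ we have $\chi_\sigma(\mu)\leqslant\mu$. If equality holds for some $\mu\in X_K^+\cap F_K$, then $J=K$ and $\sigma$ is the identity.
\end{lemma}
\begin{proof}
Write $w_J^\sigma=dw_K$. The component of $v^\sigma_\mu$ of extremal weight $d\mu$ is a nonzero polynomial $c$, since $f_\sigma$ generically takes values in the cell of $d$. By \eqref{eq:chi}, $c(h\gamma)=(d\mu-\chi_\sigma(\mu))(h)\,c(\gamma)$ for $h\in T$. The weights of $\n_J$ are positive roots, so $\chi_\sigma(\mu)\leqslant d\mu\leqslant\mu$. If equality holds with $\mu\in F_K$, then $d=1$ and $w_J^\sigma=w_K$. Comparing left descent sets gives $J=K$, and Lemma~\ref{lem:rigid} applies.
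\end{proof}

\begin{prop}
\label{prop:functor}
For $\sigma\in\K(J,K)$ and $\sigma'\in\K(K,K_1)$ we have $\chi_{\sigma\sigma'}=\chi_\sigma\circ\chi_{\sigma'}$.
\end{prop}
\begin{proof}
Let $\lambda\in X_{K_1}^+$, and write $\kappa=\chi_{\sigma'}(\lambda)$ as $\mu_1-\mu_2$ with $\mu_1,\mu_2\in X_K^+$. For general $\gamma\in\n_J$, choose $g\in G$ with $f_\sigma(\gamma)=gP_K$. Define scalars $c_i$ by $v^\sigma_{\mu_i}(\gamma)=c_i\,gv_{\mu_i}$, and put
\[
v(\gamma)=c_1c_2^{-1}\;g\,v^{\sigma'}_\lambda(g^{-1}\gamma).
\]
Replacing $g$ by $gp$ with $p\in P_K$ multiplies $c_1c_2^{-1}$ by $\kappa(p)^{-1}$ and the remaining factor by $\kappa(p)$. So $v(\gamma)$ does not depend on the choice of $g$. By Proposition~\ref{prop:compose} it is proportional to $v^{\sigma\sigma'}_\lambda(\gamma)$.

Compute $v$ using a local lift with domain $O$. The functions $c_i$ are regular on $O$ and vanish on no hypersurface, so they are units. Thus $v$ is regular on $O$. Its zero set there is the preimage under $\phi$ of the zero set of $v^{\sigma'}_\lambda$, and has codimension at least $2$ by Lemma~\ref{lem:codim}. Every hypersurface meets some such $O$. Hence $v$ is a polynomial map whose coordinates have no common factor, and we may take $v^{\sigma\sigma'}_\lambda=v$.

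Finally, replace $(\gamma,g)$ by $(h\gamma,hg)$ with $h\in T$. By \eqref{eq:chi} this divides $c_i$ by $\chi_\sigma(\mu_i)(h)$. So $v(h\gamma)=\chi_\sigma(\kappa)(h)^{-1}\,h\,v(\gamma)$, which says that $\chi_{\sigma\sigma'}(\lambda)=\chi_\sigma(\kappa)$.
\end{proof}

\subsection{The effect of an elementary walk}
Suppose $(J,s)$ is small, and let $I=J\cup\{s\}=J'\cup\{s'\}$. Let $\varpi$ and $\varpi'=-w_I\varpi$ be the fundamental weights of $s$ and $s'$ for the finite root system of $W_I$, viewed in the real span of $\Pi_I$. They are nonnegative combinations of simple roots, with the same sum of coefficients. We have $X_J\otimes\R=(X_I\otimes\R)\oplus\R\varpi$, and similarly for $J'$.

\begin{prop}
\label{prop:flop}
For $\varepsilon=\varepsilon(J,s)$, the map $\chi_\varepsilon$ is the restriction of $\nu(J,s)$ to $X_{J'}$. Consequently
\begin{equation}
\label{eq:raise}
\chi_\varepsilon^{-1}(\kappa)=\kappa-(\kappa,\alpha_s)(\varpi+\varpi')\qquad(\kappa\in X_J).
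\end{equation}
\end{prop}
\begin{proof}
Since $w_J^\varepsilon\in W_I$, the map $f_\varepsilon$ takes values in $P_I/P_{J'}$ and depends on $\gamma$ only modulo $\n_I$. So $\chi_\varepsilon$ fixes $X_I$, and by the proof of Lemma~\ref{lem:below} each difference $\mu-\chi_\varepsilon(\mu)$ lies in the span of $\Pi_I$. Thus $\chi_\varepsilon(\varpi')=c\varpi$ for some $c$. By Proposition~\ref{prop:functor}, $\chi_\varepsilon$ induces an isomorphism $X_{J'}/X_I\to X_J/X_I$. Pairing with $\alpha_{s'}$ and with $\alpha_s$ identifies these groups with $\Z$, so $c=\pm1$.

Suppose $c=1$, and let $\mu\in X_{J'}^+\cap F_{J'}$. Then $\mu-\chi_\varepsilon(\mu)$ is a multiple of $\varpi'-\varpi$, so its coefficients add up to zero. By Lemma~\ref{lem:below} it vanishes and $\varepsilon$ is the identity, contrary to Proposition~\ref{prop:elementary}. So $c=-1$. This means that $\chi_\varepsilon$ agrees on $X_{J'}$ with $w_I$, hence with $\nu(J,s)=w_Iw_{J'}$.
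\end{proof}

\section{Monodromy and components}
\label{sec:monodromy}

We now show that the elementary walks generate all walks between parabolic cells. The key point is that $\chi_\sigma(\mu)$ can fail to be dominant only in directions where an elementary walk is available.

\begin{lemma}
\label{lem:wall}
Let $\sigma\in\K(J,K)$, $\mu\in X_K^+$ and $\kappa=\chi_\sigma(\mu)$. If $(\kappa,\alpha_s)<0$, then $I=J\cup\{s\}$ is spherical and $(J,s)$ is small.
\end{lemma}
\begin{proof}
Clearly $s\notin J$. Suppose first that $I$ is not spherical. Let $\beta=\alpha_s+\sum_{t\in J}c_t\alpha_t$ be orthogonal to $\Pi_J$. The inverse of a Cartan matrix of finite type has nonnegative entries, so $c_t\geqslant0$. The form is not positive definite on the span of $\Pi_I$, so $(\beta,\alpha_s)=(\beta,\beta)\leqslant0$. Hence $(\beta,\alpha_t)\leqslant0$ for every $t\in S$. Since $\kappa\leqslant\mu$ and $\mu$ is dominant,
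\[
(\kappa,\alpha_s)=(\kappa,\beta)=(\mu,\beta)-(\mu-\kappa,\beta)\geqslant0.
\]

Now suppose that $I$ is spherical and $(J,s)$ is not small. Use the notation of Proposition~\ref{prop:divisor}. The map $v^\sigma_\mu$ does not vanish identically on the hypersurface $E+\n_I$. Choose $\eta\in E$ and $\gamma\in\eta+\n_I$ with $v^\sigma_\mu(\gamma)\neq0$, and let $C\subseteq L_I/P$ be an irreducible curve through the base point as in that proposition. For $lP\in C$ we have $l^{-1}\gamma\in\n_J$, so we may define
\[
\psi(l)=l\,v^\sigma_\mu(l^{-1}\gamma).
\]
By \eqref{eq:chi}, $\psi(lp)=\kappa(p)\psi(l)$ for $p\in P$. So the coordinates of $\psi$ are sections over $C$ of the $(\kappa,\alpha_s)$-th power of the ample generator of the Picard group of $L_I/P$. They are not all zero, and $C$ is complete. Therefore $(\kappa,\alpha_s)\geqslant0$ in this case too.
\end{proof}

\begin{thm}
\label{thm:groupoid}
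For each $\sigma\in\K(J,K)$, the map $\chi_\sigma$ is the restriction to $X_K$ of a unique element $n_\sigma\in N(J,K)$. The map $\sigma\mapsto n_\sigma$ is a bijection from $\K(J,K)$ to $\Omega(J,K)$, and $n_{\sigma\sigma'}=n_\sigma n_{\sigma'}$.
\end{thm}
\begin{proof}
Fix $K$ and $\mu\in X_K^+\cap F_K$. We first show that every $\sigma\in\K(J,K)$, for every $J$, is a product of elements $\varepsilon(\cdot,\cdot)$. Let $\kappa=\chi_\sigma(\mu)$. By Lemma~\ref{lem:below} we may use induction on the height of $\mu-\kappa$.

Suppose $\kappa$ is dominant. Then Lemma~\ref{lem:below} applies to $\sigma^{-1}$ and $\kappa$, and Proposition~\ref{prop:functor} gives
\[
\mu=\chi_{\sigma^{-1}}(\kappa)\leqslant\kappa\leqslant\mu.
\]
So $\kappa=\mu$ and $\sigma$ is the identity. Otherwise $(\kappa,\alpha_s)<0$ for some $s$. By Lemma~\ref{lem:wall} the pair $(J,s)$ is small. Let $\sigma_1=\varepsilon(J,s)^{-1}\sigma\in\K(J',K)$. By \eqref{eq:raise}, the height of $\mu-\chi_{\sigma_1}(\mu)$ is smaller than that of $\mu-\kappa$. This completes the induction.

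By Propositions~\ref{prop:functor} and~\ref{prop:flop}, the maps $\chi_\sigma$ are therefore exactly the restrictions of the elements of $\Omega(J,K)$. An element of $N(J,K)$ is determined by the image of $\mu$, since the stabilizer of $\mu$ is $W_K$. This proves that $n_\sigma$ is unique, and that $\sigma\mapsto n_\sigma$ is multiplicative and onto $\Omega(J,K)$. If $n_\sigma=n_{\sigma'}$, then $\chi_{\sigma^{-1}\sigma'}$ fixes $\mu$, so $\sigma=\sigma'$ by Lemma~\ref{lem:below}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A generator $\nu(J,s)$ that is not small has $J'=J$, so it can be omitted from a product without changing the end points. Thus $\Omega(J,K)$ is nonempty exactly when $N(J,K)$ is, and (a) follows from Theorem~\ref{thm:groupoid}. Part (b) follows from Theorem~\ref{thm:groupoid} and Lemma~\ref{lem:split}. In (c), the first statement holds by the definition of $M_J$, and the second is Lemma~\ref{lem:rigid}.
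\end{proof}

\section{Special cases}
\label{sec:examples}

\subsection{Affine type A}
Let $W$ be the group of affine permutations of $\Z$ of period $n\geqslant3$. The orbits of $W_J$ are intervals, which we call \emph{blocks}. The sizes of the blocks in one period are the column lengths of the shape $\lambda$ of $w_J$. The group $N(J,J)$ consists of the affine permutations that permute the blocks and increase on each of them. A mirror is obtained by merging two blocks of equal size that are not congruent modulo $n$.

By Lemma~\ref{lem:split}, an element $w$ of $N(J,J)$ lies in $\Omega(J,J)$ exactly when it preserves the order of the blocks of each size. Such a map advances every block of size $m'_i$ by the same number $a_i$ of places among the blocks of that size, and $\sum_{j=1}^n(w(j)-j)=n\sum_ia_im'_i$. Membership in $W$ means that this sum vanishes. We recover \eqref{eq:clp}.

A generator $\nu(J,s)$ exchanges two adjacent blocks. The first elements of all blocks have a common residue modulo $d_\lambda$, and exchanges preserve it. Conversely, exchanges produce every cyclic order of the block sizes, and carrying one block past all the others rotates the arrangement by the size of that block. So the subgroups $W_J$ of shape $\lambda$ form $d_\lambda$ conjugacy classes. Together with \cite[Lem.~7.4]{CLP}, this recovers the number of components.

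\subsection{Affine type D}
Let $D_\infty$ be the group generated by $x\mapsto-x$ and $x\mapsto1-x$. Counting these two reflections modulo $2$ defines a homomorphism $D_\infty\wr S_n\to(\Z/2)^2$. For $n\geqslant4$, its kernel is the group $W$ of type $\widetilde D_n$, acting on $\R^n$. After a diagram automorphism, the fixed space of $W_J$ consists of the points
\[
(0^a,\ y_1^{k_1},\ \dots,\ y_m^{k_m},\ (1/2)^b),\qquad y_i\in\R,
\]
where exponents denote repetition and $a,b\neq1$. Thus $W_J$ has type $D_a\times\prod_iA_{k_i-1}\times D_b$.

For each distinct value $k$ among the $k_i$, let $H_k$ be the group generated by $t_k$ and $t'_k$ subject to $t_k^2=(t'_k)^2=1$ and the following relations:
\begin{itemize}
\item $t_kt'_k=t'_kt_k$ if the value $k$ occurs more than once;
\item $t_k=1$ if $k$ is even or $k\leqslant2a$;
\item $t'_k=1$ if $k$ is even or $k\leqslant2b$.
\end{itemize}

\begin{cor}
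\label{cor:D}
In type $\widetilde D_n$, the group $M_J$ is isomorphic to the subgroup of $\prod_kH_k$ defined by two conditions: if $a=0$, the total number of letters $t_k$ is even, and if $b=0$, the total number of letters $t'_k$ is even.
\end{cor}
\begin{proof}
The quotient $N_W(W_J)/W_J$ is the group induced on the fixed space by its stabilizer in $W$. The stabilizer in $D_\infty\wr S_n$ induces $\prod_kD_\infty\wr S_{g_k}$, where $g_k$ is the multiplicity of $k$. Reflecting $y_i$ in $0$ or in $1/2$ changes the corresponding parity by $k_i$. The first parity can be corrected by an element acting trivially on the fixed space exactly when $a>0$, and the second exactly when $b>0$. This accounts for the two conditions.

The parabolic subgroups of rank $|J|+1$ containing $W_J$ correspond to hyperplanes of the fixed space. A hyperplane $y_i\pm y_j=c$ with $c\in\Z$ gives a mirror when $k_i=k_j$. A hyperplane $y_i=c$ with $c\in\Z$ gives a mirror when $k_i$ is even or $k_i\leqslant2a$; this includes the cases $k_i+a\leqslant3$, by direct inspection. The same holds for $c\in\frac12+\Z$ with $b$ in place of $a$. The quotient of $D_\infty\wr S_{g_k}$ by the reflections in these hyperplanes is $H_k$.
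\end{proof}

\begin{ex}
For $J$ of type $A_2$ in $\widetilde D_4$ we have $a=b=0$ and $\{k_1,k_2\}=\{1,3\}$. So $M_J$ has index $4$ in $D_\infty\times D_\infty$. It is the nonabelian group $\Z^2\rtimes\{\pm1\}$. For $m=1$ and $k_1=n$, the group $M_J$ is infinite cyclic if $n$ is odd and trivial if $n$ is even.
\end{ex}

\subsection{Diagrams without a subdiagram \texorpdfstring{$D_4$}{D4}}
These are the diagrams for which every finite parabolic subgroup is a product of symmetric groups. They include cycles, complete graphs and, more generally, all line graphs.

\begin{cor}
\label{cor:claw}
Suppose no subset of $S$ has type $D_4$. Then $M_J$ is the quotient of $N_W(W_J)$ by the subgroup generated by its elements of finite order. It is torsion-free and acts freely on $\Gamma_J$.
\end{cor}
\begin{proof}
The group $R_J$ is generated by finite subgroups. So by Theorem~\ref{thm:main} it suffices to show that $\Omega(J,J)$ is torsion-free. Suppose $n\neq1$ is an element of finite order, and let $\bar\mu$ be the sum of the orbit of a point of $F_J$ under the powers of $n$. By Lemma~\ref{lem:split}, $\bar\mu$ lies on no $H_\Theta$. The interior of the Tits cone is convex, so the stabilizer of $\bar\mu$ is a finite parabolic subgroup. It is a product of symmetric groups, it contains $W_J$ as a Young subgroup, and it contains the element $n\notin W_J$ of the normalizer. Hence two blocks of this Young subgroup in the same factor have equal size. Merging them gives a mirror that fixes $\bar\mu$, a contradiction.
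\end{proof}

\begin{ex}
Let $J=\{s\}$, in any connected simply-laced diagram. The mirrors are the subgroups of type $A_1\times A_1$ containing $s$, so $R_J$ is generated by the reflections that commute with $s$. By Brink's theorem \cite{Bri}, the quotient $N_W(W_J)/R_J$ is the fundamental group of the diagram. This agrees with the description of the cells with $\mathbf a=1$ in \cite{Lus83, Xu}.
\end{ex}

\end{document}
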